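# A short proof of the scaling limit of Liouville dynamical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garban, Holden, Sepúlveda and Sun proved that dynamical percolation with clocks driven by a $\gamma$-Liouville measure has a scaling limit, which is Markov given the field. We give a short proof that quotes only static facts about percolation. We cut the domain into small squares, which evolve independently. An Efron–Stein inequality shows that microscopic information is irrelevant, and a Lindeberg replacement shows that the limit is unique. One argument covers all $\gamma<\sqrt{3/2}$ and gives Skorokhod convergence in this whole range. This was previously known for $\gamma<2-\sqrt{5/2}$.

## 1. Introduction

Let $D\subset\mathbb C$ be a bounded simply connected domain with smooth boundary. Let $h$ be a centred Gaussian field on $D$ with covariance $-\log|z-z'|+k(z,z')$, where $k$ is continuous on $\overline D\times\overline D$. For $\gamma\in[0,2)$, let
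$$\mu=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(z)}\,dz$$
be its Liouville measure.

On the triangular lattice of mesh $\eta$, let $H_x$ be the hexagon of the site $x$. We keep the finitely many sites whose hexagons meet $D$. Let $\alpha=\alpha_4(\eta,1)$ be the critical probability of four alternating arms from a site to distance $1$.

*Discrete Liouville dynamical percolation* $\omega_\eta(\cdot)$ starts from a critical site percolation independent of $h$. Given $h$, the colours are resampled independently, at the rates
$$r_x=\mu(H_x)/\alpha .$$
We view $\omega_\eta(t)$ as a point of the Schramm–Smirnov quad-crossing space $(\mathscr H,d)$. The $L^1$ topology on paths is given by the distances $\int_0^T d(\omega(t),\omega'(t))\,dt$ for $T<\infty$.

**Theorem 1.** Let $\eta\to0$.

**(a)** If $0\le\gamma<\sqrt{3/2}$, then $\omega_\eta(\cdot)$ converges in law to a càdlàg process $\omega_\infty(\cdot)$. The convergence holds for the finite-dimensional distributions and in the Skorokhod topology, hence also in the $L^1$ topology.

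**(b)** If $\sqrt{3/2}<\gamma<2$, then $\omega_\eta(\cdot)$ converges in law, for the finite-dimensional distributions and in the $L^1$ topology, to a process $\omega_\infty(\cdot)$ that is constant in time.

In both cases the conditional laws given $h$ converge in probability. Given $h$, the limit is a stationary reversible Markov process.

### Previous work

The case $\gamma=0$ is due to Garban, Pete and Schramm [GPS18]. They construct a cut-off dynamics from Poisson points on the pivotal measure, encode its effect by "networks", and remove the cut-off by a multiscale stability estimate.

The general case is the main theorem of Garban, Holden, Sepúlveda and Sun [GHSS, Theorem 1.3]. Theirs is the only proof I know of.

- For $\gamma<2-\sqrt{5/2}$, they adapt the construction of [GPS18], after proving convergence of Gaussian chaos over the pivotal measures.
- For $2-\sqrt{5/2}\le\gamma<\sqrt{3/2}$, they add a second cut-off, a coupling that removes it, and a separate proof that the limit is càdlàg. Skorokhod convergence is left open [GHSS, Remark 1.10].
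- For $\gamma>\sqrt{3/2}$, they use the Fourier spectral sample.

### What is new

Theorem 1 contains all of [GHSS, Theorem 1.3] and adds Skorokhod convergence for $2-\sqrt{5/2}\le\gamma<\sqrt{3/2}$. The main contribution is the proof. It needs no cut-off dynamics, networks, dynamical arm estimates, or chaos over pivotal measures. It uses no result of [GHSS] or [GPS18], so it also reproves the case $\gamma=0$.

The quoted results are listed in Section 2, and none of them involves a dynamics. Besides the static inputs of the earlier proof, we use the factorization theorem of Schramm and Smirnov, from the paper that introduced $\mathscr H$.

The idea is that the discrete semigroup is a tensor product over small squares. The dynamics in one square $B$ affects a crossing only through the total rate $R(B)$ of the pivotal sites in $B$. Both the influence of microscopic information and the discrepancy between two subsequential limits turn out to be of second order in these rates. After a truncation, they are bounded by $\sum_B\mathbb E R(B)^2$, which tends to zero with the size of the squares.

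Section 6 adds a short proof of the qualitative mixing statement of [GHSS, Theorem 1.4]. We do not revisit the polynomial mixing rates. As in [GHSS], the value $\gamma=\sqrt{3/2}$ is excluded.

## 2. Notation and quoted results

A quad is a topological embedding of $[0,1]^2$ in $D$. An element $\omega\in\mathscr H$ is a closed hereditary set of quads, called the crossed quads. The topology is generated by the sets $\{Q\notin\omega\}$ and $\{\omega\cap \mathcal U\neq\emptyset\}$, where $Q$ is a quad and $\mathcal U$ is an open set of quads [SS].

Call a quad *polygonal* if each of its four sides consists of finitely many horizontal and vertical segments with dyadic endpoints. These endpoints are its *vertices*. Polygonal quads are dense, and they define countably many crossing events.

A *crossing vector* is $F=(\mathbf 1_{Q_1\in\omega},\dots,\mathbf 1_{Q_m\in\omega})$ with all $Q_j$ polygonal. A *cylinder function* is a real function of a crossing vector. It is defined both on $\mathscr H$ and on every lattice. A site is *pivotal* for $F$ if flipping its colour changes $F$.

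We write $\mathbb P_\eta$, $\mathbb E_\eta$, $\langle\cdot,\cdot\rangle_\eta$ and $\|\cdot\|_\eta$ for critical percolation at mesh $\eta$ and its $L^2$ structure. Expectation over $h$ is $\mathbf E$.

**(I1) Static limit** ([SS, Theorem 1.13 and Lemma 5.1]; for uniqueness of the limit, [CN] and [GPS13, §2.3]). The space $\mathscr H$ is compact and metrizable. For open $U\subset D$, the σ-field $\mathcal F_U$ generated by crossings of quads in $U$ is generated by any dense family of such quads, and $\mathcal F_D$ is the Borel σ-field. The laws $\mathbb P_\eta$ converge weakly to a law $\mathbb P_0$, for which every crossing event is a continuity set.

Thus cylinder functions are dense in $L^2(\mathbb P_0)$, and their expectations converge as $\eta\to0$. Unadorned norms and inner products refer to $L^2(\mathbb P_0)$.

**(I2) Factorization** [SS, Theorem 1.19]. Cut $D$ along a finite union of paths of finite length with finitely many double points. The σ-fields $\mathcal F_U$ of the resulting components $U$ together generate $\mathcal F_D$, up to $\mathbb P_0$-null sets. We use this only for a square grid.

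**(I3) Pivotal measure** [GPS13, Theorem 1.1]. For a quad $Q$ with piecewise smooth boundary, let $\lambda^Q_\eta$ be $\eta^2/\alpha$ times the counting measure on its pivotal sites. Then $(\omega_\eta,\lambda_\eta^Q)$ converges in law to $(\omega,\lambda^Q)$, where $\lambda^Q$ is a measurable function of $\omega\sim\mathbb P_0$. Measures carry the weak topology.

**(I4) Arm estimates** [SW, No]. Let $\alpha_4(a,b)$ be the probability of four alternating arms between radii $a$ and $b$. Changing the radii by bounded factors changes it by a bounded factor. Uniformly in $\eta\le a\le1$, we have $\alpha_4(\eta,a)\alpha_4(a,1)\asymp\alpha$, and $\alpha_4(a,1)=a^{5/4+o(1)}$ as $a\to0$. In particular,
$$\alpha_4(\eta,a)\le C_s\,\alpha\,a^{-s}\qquad(s>5/4).\tag{1}$$
Six alternating arms in the plane, and three alternating arms in a half-plane, each have probability at most $C(a/b)^{3/2}$ between radii $a\le b$. (The true exponents are $35/12$ and $2$.)

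**(I5) Moments of $\mu$** [BP, Chapter 3, especially Theorem 3.27]. We have $\mathbf E\mu(dz)\asymp dz$ on $D$. Off the diagonal, $\mathbf E[\mu(dz)\mu(dz')]\le C|z-z'|^{-\gamma^2}dz\,dz'$. For small $|p|$, the discs $\mathbb B(z,a)$ satisfy, locally uniformly in $z\in D$,
$$\mathbf E\,\mu(\mathbb B(z,a))^{1+p}\le C\,a^{\,2+p(2-\gamma^2/2)-\gamma^2p^2/2}.\tag{2}$$

We also need an elementary property of $\mathscr H$.

**Lemma 2.** For every $\varepsilon>0$ there is a crossing vector $F$ such that $F(\omega)=F(\omega')$ implies $d(\omega,\omega')<\varepsilon$.

*Proof.* Suppose $Q\in\omega\setminus\omega'$. Since $\omega'$ is closed, some polygonal quad $Q'$, slightly shorter and wider than $Q$, is still not in $\omega'$. Every quad near $Q$ is harder to cross than $Q'$. So $Q'$ is crossed by all configurations near $\omega$ and by none near $\omega'$. Finitely many such product neighbourhoods cover the compact set $\{(\omega,\omega'):d(\omega,\omega')\ge\varepsilon\}$. ∎

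## 3. A convergence criterion

In this section $\eta_n\to0$, and the rates $r_x=r_x^n\ge0$ are arbitrary and deterministic. We write the subscript $n$ for $\eta_n$ and denote the stationary dynamics by $\omega_n(\cdot)$.

Let $\omega^x$ be $\omega$ with the site $x$ flipped. For $B\subset\mathbb C$, put
$$\nabla_xf(\omega)=\tfrac12\big(f(\omega)-f(\omega^x)\big),\qquad A_B=\sum_{x\in B}r_x\nabla_x,\qquad A=A_{\mathbb C}.$$
The $\nabla_x$ are commuting orthogonal projections. Hence the operators $A_B$, for all sets and all choices of rates, are nonnegative and diagonal in a common orthonormal basis. The operator $e^{-tA_B}$ runs the dynamics inside $B$ for time $t$. The full semigroup is $P^n_t=e^{-tA}$.

Given a crossing vector $F$, define its *pivotal rate*
$$R(B)=\sum_{x\in B}r_x\mathbf 1\{x\text{ is pivotal for }F\},\qquad R=R(\mathbb C).$$
If $f$ is a function of $F$ with $|f|\le1$, then
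$$|A_Bf|\le R(B).\tag{3}$$

For $\rho=2^{-j}$, let $\mathcal B_\rho$ be the set of half-open dyadic squares of side $\rho$ within distance $1$ of $D$. They partition the sites. Let $N_\rho$ be their number.

**Proposition 3.** Assume the following.

**(H1)** For all cylinder functions $f,g$ and every dyadic square $B$, the numbers $\langle g,A_Bf\rangle_n$ converge.

**(H2)** For every crossing vector $F$ and every $\delta>0$, the rates split into nonnegative parts $r=r'+r''$ whose pivotal rates satisfy
$$\limsup_n\mathbb E_nR''\le\delta,\qquad \lim_{\rho\to0}\limsup_n\sum_{B\in\mathcal B_\rho}\mathbb E_nR'(B)^2=0.$$

Then $\omega_n(\cdot)$ converges in law, in the Skorokhod topology and for the finite-dimensional distributions, to a stationary reversible Markov process. Its law depends only on the limits in (H1).

*Proof.* Fix a crossing vector $F$ and a function $f$ of $F$ with $|f|\le1$. We first record two consequences of (H2).

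Since $(R-K)_+\le R''+(R')^2/K$ and $(R')^2\le N_\rho\sum_BR'(B)^2$, we have
$$\theta(K):=\limsup_n\mathbb E_n(R-K)_+\longrightarrow0\qquad(K\to\infty).\tag{4}$$

Next, put $\psi(a)=\min(a,a^2)$. For $a,a',a''\ge0$,
$$(1-e^{-a})^2\le\psi(a),\qquad 0\le e^{-a}-1+a\le\psi(a),\qquad \psi(a'+a'')\le4(a')^2+2a''.\tag{5}$$
Apply the last inequality to eigenvalues and use (3). This gives $\langle f,\psi(A_B)f\rangle_n\le4\mathbb E_nR'(B)^2+2\mathbb E_nR''(B)$. Therefore
$$\Delta(\rho):=\limsup_n\sum_{B\in\mathcal B_\rho}\langle f,\psi(A_B)f\rangle_n\longrightarrow0\qquad(\rho\to0).\tag{6}$$

Now fix $\rho$ and $\varepsilon>0$. By (I2) and martingale convergence, we can choose for each $B\in\mathcal B_\rho$ a crossing vector $G_B$, possibly empty, of quads in the interior of $B$, with the following property. Some function $\varphi$ of $G=(G_B)_B$ satisfies $|\varphi|\le1$ and $\|f-\varphi\|<\varepsilon$. For large $n$, each $G_B$ depends only on the sites of $B$, and (I1) gives
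$$\|f-\varphi\|_n<\varepsilon.\tag{7}$$

Multiplying the rates by $t$ preserves the hypotheses. So in Steps 1 and 2 we may take $t=1$.

**Step 1: $P_t^nf$ is almost a function of finitely many crossings.**

Let $\Pi_B$ be conditional expectation given $G_B$ and all colours outside $B$. It acts only on the tensor factor belonging to $B$. Thus the $\Pi_B$ are commuting orthogonal projections with product $\Pi=\mathbb E_n[\,\cdot\mid G]$, and
$$1-\Pi\le\sum_B(1-\Pi_B).$$
This is the Efron–Stein inequality [ES].

The projection $\Pi_B$ fixes $\varphi$, and it commutes with the contraction $e^{-A_C}$ for each square $C\ne B$. Since $e^{-A}=\prod_Ce^{-A_C}$, we get
$$\|(1-\Pi)e^{-A}f\|_n^2\le\sum_B\|(1-\Pi_B)e^{-A_B}f\|_n^2\le\sum_B\|e^{-A_B}f-\varphi\|_n^2 .$$
By (5) and (7),
$$\limsup_n\|(1-\Pi)e^{-A}f\|_n^2\le2\Delta(\rho)+2N_\rho\varepsilon^2.\tag{8}$$
The right side is as small as we wish if we choose first $\rho$ and then $\varepsilon$.

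**Step 2: $\langle f,P_t^nf\rangle_n$ converges.**

Let $c$ and $c'$ be its limits along two subsequences. We compare them by Lindeberg's method, replacing one square at a time.

Let $\nu_B$ be the law of $G_B$ under $\mathbb P_0$, regarded as a measure on its finite support. Then $G$ has law $\nu=\bigotimes_B\nu_B$. After thinning the two subsequences, the finitely many probabilities
$$\mathbb P\big(G_B(\omega_n(1))=b\ \big|\ G_B(\omega_n(0))=a\big),\qquad a,b\in\operatorname{supp}\nu_B,$$
converge along them to limits $M_B(a,b)$ and $M'_B(a,b)$ respectively. These are $\nu_B$-reversible stochastic matrices. We let them act on coordinate $B$ of $L^2(\nu)$.

The squares evolve independently. So by (7), $c$ is within $2\varepsilon$ of $\langle\varphi,\prod_BM_B\,\varphi\rangle_\nu$, and likewise for $c'$. Order the squares and put $T_B=\prod_{C<B}M_C\prod_{C>B}M'_C$. Telescoping gives
$$|c-c'|\le4\varepsilon+\Big|\sum_B\big\langle T_B\varphi,(M_B-M_B')\varphi\big\rangle_\nu\Big|.\tag{9}$$

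We also let $T_B$ act on lattice functions. Given such a function, take its conditional expectation given the colours in $B$ and $(G_C)_{C\ne B}$. Then apply the matrix $T_B$ in the latter variables, setting the result to $0$ when they are outside their limiting support. This operator has the following properties for large $n$.

- It acts only on the sites outside $B$, so it commutes with $A_B$.
- It is a contraction in the supremum norm.
- Its $L^2(\mathbb P_n)$ norm is at most $2$, because the law of $G$ converges to $\nu$.
- $T_B\varphi$ is a cylinder function that does not depend on $n$.

Put $J_B=1-e^{-A_B}$. Along the first subsequence, $\langle T_B\varphi,J_B\varphi\rangle_n$ tends to $\langle T_B\varphi,(1-M_B)\varphi\rangle_\nu$. Along the second it tends to the same expression with $M_B'$. We compare it with $\langle T_B\varphi,A_Bf\rangle_n$, which has the same limit along both subsequences by (H1). For any $K>0$,
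$$\begin{aligned}
|\langle T_B\varphi,J_B\varphi\rangle_n-\langle T_Bf,J_Bf\rangle_n|&\le3\varepsilon,\\
|\langle T_Bf,J_Bf\rangle_n-\langle T_Bf,A_Bf\rangle_n|&\le2\langle f,\psi(A_B)f\rangle_n,\\
|\langle T_Bf,A_Bf\rangle_n-\langle T_B\varphi,A_Bf\rangle_n|&\le2K\varepsilon+2\,\mathbb E_n(R-K)_+ .
\end{aligned}$$
The first line follows from (7). For the second, $Z=A_B-J_B$ satisfies $0\le Z\le\psi(A_B)$ by (5) and commutes with $T_B$, so
$$|\langle T_Bf,Zf\rangle_n|=|\langle T_BZ^{1/2}f,Z^{1/2}f\rangle_n|\le2\langle f,Zf\rangle_n.$$
The third line follows from (7) and $|A_Bf|\le K+(R-K)_+$. Here $R$ is the pivotal rate of $F$, so it does not depend on $\varepsilon$.

Sum these bounds over $B$ and pass to the limit along each subsequence. Then (9) gives
$$|c-c'|\le4\varepsilon+4\Delta(\rho)+2N_\rho\big((3+2K)\varepsilon+2\theta(K)\big).$$
Let $\varepsilon\to0$, then $K\to\infty$, then $\rho\to0$. By (4) and (6), $c=c'$.

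By polarization, $\langle g,P^n_tf\rangle_n$ converges for all cylinder functions $f,g$.

**Step 3: the semigroups converge.**

We use a standard notion of convergence in varying Hilbert spaces (compare [KS]). For $g_n\in L^2(\mathbb P_n)$ and $g\in L^2(\mathbb P_0)$, write $g_n\to g$ if
$$\inf_{u\text{ cylinder}}\Big(\|g-u\|+\limsup_n\|g_n-u\|_n\Big)=0.$$
This implies convergence of means and norms. It is preserved by linear combinations and by multiplication by a cylinder function.

Given $\delta>0$, Step 1 provides $G$ with
$$\limsup_n\big\|P_t^nf-\mathbb E_n[P^n_tf\mid G]\big\|_n\le\delta.$$
By Step 2, $\mathbb E_n[P_t^nf\mid G=a]$ converges whenever $\mathbb P_0(G=a)>0$. The other values of $G$ have vanishing probability, and $|P_t^nf|\le1$. So some cylinder function $u_\delta$ satisfies $\limsup_n\|P_t^nf-u_\delta\|_n\le\delta$.

Since $\|u_\delta-u_{\delta'}\|\le\delta+\delta'$, the $u_\delta$ have a limit $P_tf$ in $L^2(\mathbb P_0)$, and $P^n_tf\to P_tf$. The $P^n_t$ are contractions. Hence $P_t$ extends to a contraction of $L^2(\mathbb P_0)$, and $g_n\to g$ implies $P_t^ng_n\to P_tg$. In particular, $(P_t)$ is a self-adjoint semigroup.

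By induction, for cylinder functions $f_0,\dots,f_k$ and times $t_0<\dots<t_k$,
$$\mathbb E\prod_{j=0}^kf_j(\omega_n(t_j))\longrightarrow\Big\langle f_0,\;P_{t_1-t_0}\big(f_1P_{t_2-t_1}(f_2\cdots P_{t_k-t_{k-1}}f_k)\big)\Big\rangle.\tag{10}$$

**Step 4: tightness and the Markov property.**

The vector $F(\omega_n(s))$ jumps at rate $\frac12R(\omega_n(s))$. Let $\tau\le T$ be a stopping time and let $\delta\le1$. By stationarity,
$$\mathbb P\big(F\text{ changes during }(\tau,\tau+\delta]\big)\le\mathbb E\int_\tau^{\tau+\delta}R(\omega_n(s))\,ds\le K\delta+(T+1)\,\mathbb E_n(R-K)_+ .$$
By (4) and Lemma 2, $d(\omega_n(\tau_n),\omega_n(\tau_n+\delta_n))\to0$ in probability for all uniformly bounded stopping times $\tau_n$ and all $\delta_n\to0$. Since $\mathscr H$ is compact, Aldous's criterion [Ka, Theorems 16.10 and 16.11] gives tightness in the Skorokhod topology.

The same bound with deterministic $\tau$ shows that a subsequential limit $X$ has no fixed time of discontinuity. So all finite-dimensional distributions converge along the subsequence, and each $X_t$ has law $\mathbb P_0$. By (I1), $\mathbb E\prod_jf_j(X_{t_j})$ equals the right side of (10). This determines the law of $X$.

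By density, this formula holds for every $f_k\in L^2(\mathbb P_0)$. It therefore gives
$$\mathbb E[g(X_{t+s})\mid X_u,\ u\le t]=P_sg(X_t),$$
which is the Markov property. Stationarity and reversibility are inherited from the lattice.

Finally, two sequences that satisfy the hypotheses with the same limits in (H1) can be interlaced. So they have the same limiting law. ∎

## 4. Two static lemmas

Fix a crossing vector $F$ with quads $Q_1,\dots,Q_m$. Let $\partial$ be the union of their boundaries and $V$ the set of their vertices. Put
$$w(z)=\operatorname{dist}(z,V)^{-3/2},$$
so that $\int_Dw\,dz<\infty$. Constants may depend on $F$ and $D$. The first lemma is the standard arm computation for pivotal sites, as in [GPS10].

**Lemma 4.** Let $z\in H_x$ and $z'\in H_y$. Then
$$\mathbb P_\eta(x\text{ is pivotal})\le C\alpha\,w(z).\tag{11}$$
If $s>5/4$ and $z,z'$ are at distance at least $\delta$ from $\partial$, then
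$$\mathbb P_\eta(x\text{ and }y\text{ are pivotal})\le C_{s,\delta}\,\alpha^2|z-z'|^{-s}.\tag{12}$$

*Proof.* A site that is pivotal for $Q=Q_j$ has four alternating arms to the four sides of $Q$. Let $a=\operatorname{dist}(x,\partial Q)\vee\eta$ and $b=\operatorname{dist}(x,V)\vee\eta$. By (1), four arms to distance of order $a$ have probability at most $C\alpha a^{-3/2}$. This proves (11) unless $a/b$ is smaller than a small constant.

In the remaining case, $Q$ coincides with a half-plane in a disc of radius $cb$ around the boundary point nearest to $x$. The boundary of $Q$ in that disc belongs to a single side. The arms to the other three sides cross a half-annulus with radii of order $a$ and $b$. This contributes an independent factor $C(a/b)^{3/2}$, which proves (11).

For (12), let $a=|x-y|\vee\eta$. There are four arms around each of $x$ and $y$ to distance $(a\wedge\delta)/3$. There are also four arms around the pair from distance $2a$ to $\delta/2$, if this annulus is nonempty. By independence and (I4), the probability is at most
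$$C_\delta\,\alpha_4(\eta,a)^2\alpha_4(a,1)\le C_{s,\delta}\,\alpha^2a^{-s}.\qquad∎$$

The second lemma extracts from (I3) the only information we need, which is convergence of first moments.

**Lemma 5.** Let $f,g$ be functions of $F$, and let $B$ be a dyadic square. For $z\in H_x$, define
$$\Gamma_\eta(z)=\alpha^{-1}\mathbf 1_{x\in B}\,\mathbb E_\eta[\nabla_xf\,\nabla_xg].$$
Then $\Gamma_\eta/w$ is bounded in $L^\infty(D)$ and converges weak-∗ as $\eta\to0$.

*Proof.* Boundedness follows from (11). It suffices to prove that $\int_S\Gamma_\eta\,dz$ converges for every closed square $S\subset D$ that avoids $\partial$ and $\partial B$, because the functions $w\mathbf 1_S$ span a dense subspace of $L^1(D)$. We may assume $S\subset B$. Let $2\delta=\operatorname{dist}(S,\partial)$.

For nonempty $I\subset\{1,\dots,m\}$, let $\lambda_\eta^I$ be $\eta^2/\alpha$ times the counting measure on the sites whose flip changes exactly the coordinates $I$ of $F$. At such a site, $\nabla_xf\,\nabla_xg$ is a function of $I$ and $F$. Hence
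$$\int_S\Gamma_\eta\,dz=\sum_I\mathbb E_\eta\big[c_I(F)\,\lambda_\eta^I(S)\big]+o(1)\tag{13}$$
for fixed functions $c_I$.

Partition $S$ into squares $S'$ of side $a$, with $a$ much smaller than $\delta$. Around the centre of $S'$, consider the annulus with radii $2a$ and $\delta$. Call $S'$ *good* if at most two open clusters of this annulus join its two boundaries. Otherwise the annulus is crossed by six alternating arms.

The disc of radius $\delta$ avoids $\partial$. So its interior affects $F$ only through the open connections it makes between its boundary sites. If $S'$ is good, recolouring $S'$ can change these connections in only one way: by joining or separating the two crossing clusters. Thus $F$ takes at most two values as the colours in $S'$ vary, and all pivotal sites in $S'$ change the same coordinates of $F$. For good $S'$ we therefore have
$$\lambda^I_\eta(S')=\Big(\min_{j\in I}\lambda_\eta^{Q_j}(S')-\max_{j\notin I}\lambda^{Q_j}_\eta(S')\Big)_+,\tag{14}$$
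where $\max\emptyset=0$.

For any $S'$, both sides of (14) lie between $0$ and $\sum_j\lambda_\eta^{Q_j}(S')$. A pivotal site in a bad square has four arms to distance $a$, and this event is independent of the six arms in the annulus. So using (14) for every $S'$ changes (13) by at most
$$C\alpha^{-1}\alpha_4(\eta,a)\,(a/\delta)^{3/2}\le C_\delta\,a^{1/6},$$
by (1) with $s=4/3$.

For fixed $a$, the expression obtained in this way converges as $\eta\to0$. Indeed, the configuration and the measures $\lambda_\eta^{Q_j}$ converge jointly in law, because each limit in (I3) is a function of $\omega$. By (11), the limiting measures almost surely give no mass to $\partial S'$. By (12) with $s=4/3$, the masses $\lambda_\eta^{Q_j}(S')$ are bounded in $L^2$, so expectations converge too. Letting $a\to0$ completes the proof. ∎

## 5. Proof of Theorem 1

We now take $r_x=\mu(H_x)/\alpha$. For each crossing vector, (I5) gives $\int w\,d\mu<\infty$ and $\mu(\partial)=0$ almost surely.

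### The case $\gamma<\sqrt{3/2}$

Choose $s$ with $5/4<s<2-\gamma^2/2$. We claim that almost surely
$$U(z):=\int|z-z'|^{-s}\mu(dz')<\infty\quad\text{for $\mu$-almost every }z.\tag{15}$$
Cover a compact set $L\subset D$ by $O(a^{-2})$ discs of radius $a$. For small $p>0$, (2) gives
$$\mathbf E\int_L\big(a^{-s}\mu(\mathbb B(z,a))\big)^p\,\mu(dz)\le Ca^{\,p(2-\gamma^2/2-s)-\gamma^2p^2/2},$$
and the exponent is positive. Sum over $a=2^{-j}$. Since $p<1$, it follows that $\sum_j2^{js}\mu(\mathbb B(z,2^{-j}))<\infty$ for $\mu$-almost every $z\in L$. This proves (15). In particular, $\mu$ has no atoms.

**(H2) holds almost surely.** Fix $F$. Let $\mu'$ be the restriction of $\mu$ to the set
$$\{z:U(z)\le M,\ \operatorname{dist}(z,\partial)\ge1/M\},$$
let $\mu''=\mu-\mu'$, and split the rates accordingly. (Discarding a small exceptional part of $\mu$ is also the idea behind the "moderate points" of [GHSS].) Lemma 4 gives
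$$\mathbb E_\eta R''\le C\int w\,d\mu'',\qquad
\sum_{B\in\mathcal B_\rho}\mathbb E_\eta R'(B)^2\le C_M\iint_{|z-z'|\le2\rho+2\eta}\frac{\mu'(dz)\,\mu'(dz')}{|z-z'|^{s}}.\tag{16}$$
The first bound tends to $0$ as $M\to\infty$, by (15). For fixed $M$, the unrestricted double integral is at most $M\mu(D)$. So the second bound tends to $0$ as $\eta,\rho\to0$, by dominated convergence.

**(H1) holds in probability.** In the notation of Lemma 5,
$$\langle g,A_Bf\rangle_\eta=\int\Gamma_\eta\,d\mu.$$
Let $\Gamma/w$ be a bounded Borel version of the weak-∗ limit of $\Gamma_\eta/w$. Put $u_\eta=(\Gamma_\eta-\Gamma)/w$ and $W=\int w\,d\mu$. Consider the finite measure
$$\mathbf E\big[\mathbf 1_{W\le M}\,w(z)w(z')\,\mu(dz)\mu(dz')\big]$$
on $D^2$. It is absolutely continuous off the diagonal by (I5). It gives no mass to the diagonal, because $\mu$ has no atoms. So it has a density $\kappa\in L^1(D^2)$, and
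$$\mathbf E\Big[\mathbf 1_{W\le M}\Big(\int(\Gamma_\eta-\Gamma)\,d\mu\Big)^2\Big]=\iint u_\eta(z)u_\eta(z')\kappa(z,z')\,dz\,dz'.$$
The right side tends to $0$, since $u_\eta$ is bounded and tends to $0$ weak-∗, while $\kappa$ is an $L^1$ limit of finite sums of product functions. As $M$ is arbitrary,
$$\langle g,A_Bf\rangle_\eta\longrightarrow\int\Gamma\,d\mu\quad\text{in probability.}$$

**Conclusion.** By bilinearity, (H1) involves only countably many triples $(f,g,B)$. So every sequence $\eta_n\to0$ has a subsequence along which (H1) and (H2) hold almost surely. Along it, Proposition 3 applies to the conditional law of $\omega_{\eta_n}(\cdot)$ given $h$.

The limits $\int\Gamma\,d\mu$ do not depend on the subsequence, so neither does the limiting Markov law. Hence the conditional laws converge in probability as $\eta\to0$, in the Skorokhod topology and for the finite-dimensional distributions. Integrating over $h$ gives convergence in law.

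Skorokhod convergence of paths implies convergence at all but countably many times. Since $d$ is bounded, it implies $L^1$ convergence. This proves (a).

### The case $\gamma>\sqrt{3/2}$

Choose $s$ with $2-\gamma^2/2<s<5/4$, so that $\alpha\le C\eta^s$. Fix $F$ and $t$, and condition on $h$.

Pass from $\omega_\eta(0)$ to $\omega_\eta(t)$ by replacing one coordinate at a time. When the site $x$ is replaced, the other coordinates are uniform and independent of the history of $x$. Its colour changes with probability at most $1\wedge tr_x\le(tr_x)^{1-p}$, for any $p\in(0,1)$.

By (11), $\sum_x\mathbb P_\eta(x\text{ is pivotal})\le C\alpha\eta^{-2}$. Average over $h$ and apply (2) with $-p$ in place of $p$:
$$\begin{aligned}
\mathbb P\big(F(\omega_\eta(0))\ne F(\omega_\eta(t))\big)
&\le\sum_x\mathbf E\big[(tr_x)^{1-p}\big]\,\mathbb P_\eta(x\text{ is pivotal})\\
&\le C_t\,\alpha^p\,\eta^{-p(2-\gamma^2/2)-\gamma^2p^2/2}\\
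&\le C_t\,\eta^{\,p(s-2+\gamma^2/2)-\gamma^2p^2/2}.
\end{aligned}$$
For small $p$ this tends to $0$.

By Lemma 2, $\mathbb E\,d(\omega_\eta(0),\omega_\eta(t))\to0$ for every $t$. By bounded convergence, its integral over $t\in[0,T]$ also tends to $0$. Finally, $\omega_\eta(0)$ is independent of $h$ and converges in law to $\mathbb P_0$. This proves (b), including convergence of the conditional laws. A constant process is càdlàg, reversible and Markov. ∎

## 6. Complement: mixing

This section is not needed for Theorem 1. Write $P_t^h$ for the limiting semigroup given $h$, and $P_t^0$ for the one with $\gamma=0$. The following is [GHSS, Theorem 1.4(i)] together with its quenched version.

**Theorem 6.** Let $\gamma<\sqrt{3/2}$. Almost surely, $P^h_tg\to\int g\,d\mathbb P_0$ in $L^2(\mathbb P_0)$ as $t\to\infty$, for every $g\in L^2(\mathbb P_0)$. Thus events at times $0$ and $t$ decorrelate, both given $h$ and unconditionally.

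We quote one more result, the sharp noise sensitivity of a single quad, which follows from [GPS10, Theorem 7.4]. If $f$ is the crossing indicator of one polygonal quad and $\gamma=0$, then
$$\lim_{t\to\infty}\limsup_{\eta\to0}\operatorname{Cov}\big(f(\omega_\eta(0)),f(\omega_\eta(t))\big)=0.\tag{17}$$

*Proof.* **The case $\gamma=0$.** We use a covariance comparison of Newman [Ne]. Let $f_1,\dots,f_m$ be crossing indicators, and put $f=\prod_jf_j$ and $\sigma=\sum_jf_j$. Both $\sigma-f$ and $\sigma+f$ are increasing, and the lattice semigroup preserves increasing functions. Apply Harris's inequality to $\sigma-f$ and $e^{-tA}(\sigma+f)$, and let $\eta\to0$. By symmetry of the semigroup,
$$0\le\operatorname{Cov}(f,P^0_tf)\le\operatorname{Cov}(\sigma,P^0_t\sigma)\le m\sum_j\operatorname{Cov}(f_j,P_t^0f_j).$$
The right side tends to $0$ by (17). Such products $f$ span the cylinder functions, so the theorem holds for $\gamma=0$.

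**The invariant functions do not depend on $h$.** By the spectral theorem, $P_t^h$ converges strongly to the projection $\Pi^h$ onto its invariant functions.

Adding a bounded continuous Cameron–Martin function $v$ to $h$ multiplies each rate by a factor in $[1/C,C]$. Comparing eigenvalues on the lattice and passing to the limit gives, almost surely,
$$\langle f,P^h_{Ct}f\rangle\le\langle f,P_t^{h+v}f\rangle\le\langle f,P^h_{t/C}f\rangle .$$
So $\Pi^{h+v}=\Pi^h$ almost surely. Such $v$ are dense in the Cameron–Martin space. By the Gaussian zero–one law [Bo, §2.5], $\Pi^h$ is almost surely equal to a deterministic projection. Let $g$ be in its range. It remains to show that $g$ is constant.

**Averaging over $h$.** Let $A^0$ be the operator $A$ for $\gamma=0$. By (I5), $\mathbf EA\ge cA^0$ for some $c>0$. Comparing eigenvalues, for $K\ge1$ we have
$$1-e^{-cA^0}\le2K\,\mathbf E(1-e^{-A})+1\wedge\mathbf E(A-K)_+.\tag{18}$$

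For a cylinder function $f$, put $\theta_f(K)=\limsup_{\eta\to0}\mathbf E\langle f,(A-K)_+f\rangle_\eta$. When $|f|\le1$, the splitting of the rates and (3) give
$$\langle f,(A-K)_+f\rangle_\eta\le\mathbb E_\eta R''+K^{-1}\mathbb E_\eta(R')^2.$$
The left side is also at most $C\int w\,d\mu$, which is integrable. So (16) and dominated convergence give $\theta_f(K)\to0$ as $K\to\infty$. By scaling, this holds for every cylinder function $f$.

Test (18) against another cylinder function $u$ and let $\eta\to0$. Writing $u=(u-f)+f$ in the last term, we obtain
$$\langle u,(1-P^0_c)u\rangle\le2K\,\mathbf E\langle u,(1-P_1^h)u\rangle+2\|u-f\|^2+2\theta_f(K).$$
Let $u\to g$ in $L^2(\mathbb P_0)$, which removes the first term on the right. Then let $K\to\infty$, and finally $f\to g$. We get $P_c^0g=g$, so $g$ is constant by the case $\gamma=0$. The unconditional statement follows by bounded convergence. ∎
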